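\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\GMM}{\mathcal{GMM}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newtheorem{op}{Open Problem}
\numberwithin{equation}{section}

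\title{The number of partial spread bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we determine the asymptotic size of Dillon's partial spread class $\PS$, one of the two primary classes of bent functions. In $n$ variables, the binary logarithm of its cardinality was known only to lie between about $2^{n/2}$ and $\frac{n^2}{8}2^{n/2}$. We prove that it equals $2^{n/2}+O(n^4 2^{n/4})$. When $4$ divides $n$, it is at least $2^{n/2}+2^{n/4}-O(n)$, so the second term is also determined up to a power of $n$. The same holds for the completed class $\PS^\#$. The count follows from a structural result: almost every partial spread that defines a bent function extends to a partial spread lacking only $O(n^4 2^{n/4})$ of the $2^{n/2}+1$ members of a spread. Consequently, $\PS^\#$ is much smaller than the completed Maiorana-McFarland class $\cM^\#$. Together with known lower bounds, this shows that almost all bent functions, and almost all of the almost Maiorana-McFarland bent functions, lie outside both primary classes. We also show that almost all functions in $\PS^\#$ have linearity index one, so that they lie outside every non-trivial generalized Maiorana-McFarland class.
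\end{abstract}

\section{Introduction}\label{sec:intro}

Bent functions, introduced by Rothaus \cite{Rothaus}, are the Boolean functions in $n=2m$ variables whose Walsh coefficients all have the same absolute value. Their theory is organized around two primary classes, both dating from the early seventies. A function in the Maiorana-McFarland class $\cM$ \cite{McFarland} is specified by a permutation of $\F_2^m$ and a Boolean function on $\F_2^m$. A function in Dillon's partial spread class $\PS$ \cite{Dillon} is specified by $2^{m-1}$ or $2^{m-1}+1$ subspaces of $\F_2^n$ of dimension $m$, any two of which intersect trivially. The closures of these classes under extended affine equivalence are denoted by $\cM^\#$ and $\PS^\#$. We refer to the monograph \cite{Carlet} and to the recent survey \cite{Survey} for background.

A basic question is how many bent functions the two classes account for. For $n=8$ it was answered by computer. Langevin and Hou \cite{LangevinHou} enumerated the partial spread functions, and Langevin and Leander \cite{LangevinLeander} found that there are about $2^{106}$ bent functions, most of them outside $\cM^\#\cup\PS^\#$. This finding has motivated much of the later work on constructions. In particular, Kudin, Pasalic, Polujan, Zhang and Zhao \cite{AlmostMM} characterized the almost Maiorana-McFarland bent functions, and used them to produce more $8$-variable bent functions outside $\cM^\#$ than there are inside.

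For general $n$, the Maiorana-McFarland class is easy to count, and $\log_2|\cM^\#|\sim\frac n2 2^{n/2}$. Larger families are known. Potapov, Taranenko and Tarannikov \cite{PTT} obtained one with the constant $\frac34$ in place of $\frac12$, and Haugland \cite{Haugland} raised the constant to $1$. The partial spread class is harder to count, because partial spreads have no known parametrization. The best estimates we are aware of, recorded in \cite[Table 1]{PTT}, are
\begin{equation}\label{eq:old}
(1+o(1))\,2^{n/2}\;\le\;\log_2|\PS|\;\le\;(1+o(1))\,\frac{n^2}{8}\,2^{n/2}.
\end{equation}
The lower bound comes from the subclass $\PS_{ap}$, which uses only the Desarguesian spread. The upper bound exceeds every known lower bound on the number of all bent functions. Thus, Eq.~\eqref{eq:old} does not decide which primary class is larger, and it does not even exclude that most bent functions lie in $\PS^\#$.

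In this article, we close this gap. Theorem~\ref{th:main} states that
\begin{equation}\label{eq:new}
\log_2|\PS^\#|=2^{n/2}+O\big(n^4\,2^{n/4}\big),
\end{equation}
and that $\log_2|\PS^\#|\ge 2^{n/2}+2^{n/4}-O(n)$ when $4$ divides $n$. Behind Eq.~\eqref{eq:new} is a stability result, Theorem~\ref{th:stability}. It bounds the number of partial spreads whose largest extension falls $d$ members short of a spread, and the bound decays exponentially in $d$.

It follows that the observation of Langevin and Leander persists in all large dimensions: the proportion of bent functions in $\cM^\#\cup\PS^\#$ tends to zero, and it does so already among the functions studied in \cite{AlmostMM}; see Corollary~\ref{cor:primary}. Moreover, the two primary classes are almost disjoint. Weng, Feng and Qiu \cite{WFQ} showed that almost all functions in $\PS_{ap}$ are outside $\cM^\#$. Theorem~\ref{th:index} extends this to the whole partial spread class and to all non-trivial generalized Maiorana-McFarland classes.

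The closest earlier work in method is that of Mattheus and Van de Voorde \cite{MV}. Using the container algorithm of Kleitman and Winston \cite{KW}, they counted partial spreads of lines in a projective space of fixed dimension, and of planes in projective $5$-space, as the order of the field grows. In that setting two distinct subspaces share a vanishing proportion of their points. We use the same algorithm, but over $\F_2$ two subspaces can share half of their points, and very many subspaces can fit in a small set. The main new ingredients, Proposition~\ref{prop:sparse} and Lemma~\ref{lem:volume}, control such clusters of nearly equal subspaces.

The article is organized as follows. Section~\ref{sec:prel} contains the definitions and two counting tools. In Section~\ref{sec:small}, we treat partial spreads that can be nearly completed. In Section~\ref{sec:sparse}, we describe the structure of families of subspaces with few intersections. The stability theorem, the cardinality of $\PS^\#$ and the consequences for class inclusion are derived in Section~\ref{sec:count}. Section~\ref{sec:concl} concludes with open problems.

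\section{Preliminaries}\label{sec:prel}

Throughout, $n=2m$ and $q=2^m$. Logarithms are binary, and $H(z)=-z\log z-(1-z)\log(1-z)$. All implied constants are absolute, and \emph{$m$ is assumed to be sufficiently large}.

A function $f\colon\F_2^n\to\F_2$ is \emph{bent} if $\sum_x(-1)^{f(x)+u\cdot x}=\pm q$ for all $u\in\F_2^n$. The \emph{completed} version of a class, marked by $\#$, consists of the functions $f(xA+b)+u\cdot x+e$, where $f$ is in the class, $A\in GL(n,\F_2)$, $b,u\in\F_2^n$ and $e\in\F_2$. Completion multiplies the cardinality by at most $2^{O(m^2)}$.

For $0\le k\le m-1$, the generalized Maiorana-McFarland class $\GMM_{m+k}$ consists of the functions
\[
f(x,y)=x\cdot\phi(y)+h(y),\qquad x\in\F_2^{m-k},\ y\in\F_2^{m+k}.
\]
Its bent members form the class $\cM$ when $k=0$, and are called \emph{almost Maiorana-McFarland} when $k=1$. For $k=m-1$ it contains all Boolean functions. Write $D_af(x)=f(x+a)+f(x)$. The \emph{linearity index} of $f$ is the largest dimension of a subspace $W$ such that $D_aD_bf=0$ for all $a,b\in W$. It is always at least $1$, and it is at least $m-k$ for $f\in\GMM_{m+k}^\#$.

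\subsection{Partial spreads and the class $\PS$}

Let $\cG$ be the set of $m$-dimensional subspaces of $\F_2^n$. A \emph{family} is a subset of $\cG$. Since $|\cG|\le 4\cdot2^{m^2}$, we have $|\cG|+1\le e^{m^2}$. Hence there are at most $e^{m^2t}$ families with at most $t$ members.

We say that $E,F\in\cG$ \emph{meet} if $E\cap F\ne\{0\}$; in particular, $E$ meets itself. If $E$ and $F$ do not meet, then any coset of $E$ and any coset of $F$ have exactly one common point. The \emph{distance} $m-\dim(E\cap F)$ is a metric on $\cG$, and it is preserved by $E\mapsto E^\perp$. For a family $\cF$, we put $\cF^\perp=\{E^\perp\mid E\in\cF\}$.

A \emph{partial spread} is a family in which no two distinct members meet. It has at most $q+1$ members, and it is a \emph{spread} if equality holds. For a partial spread $\Sigma$, let
\[
f_\Sigma=\sum_{E\in\Sigma}1_E\pmod 2,
\]
where $1_E$ is the indicator of $E$. The class $\PS$ consists of the functions $f_\Sigma$ with $|\Sigma|=q/2$ or $|\Sigma|=q/2+1$. All of them are bent \cite{Dillon}.

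\begin{defi}
The \emph{defect} of a partial spread $\Sigma$ is the least $d$ such that $\Sigma$ is contained in a partial spread with $q+1-d$ members.
\end{defi}

\subsection{Two counting tools}

The first tool is a form of the Kleitman-Winston algorithm \cite{KW}.

\begin{lemma}\label{lem:KW}
Let $0<\beta<1$, let $\cF_0$ be a family, and let some of its subfamilies be declared \emph{final}. Let $\cS$ be a set of partial spreads contained in $\cF_0$. Assume that whenever $\Pi\in\cS$, $\Pi\subseteq\cF\subseteq\cF_0$ and $\cF$ is not final, some member of $\cF$ meets at least $\max\{1,\beta|\cF\setminus\Pi|\}$ other members of $\cF$. Then there is a list of at most $e^{2m^4/\beta}$ final families such that every $\Pi\in\cS$ is contained in one of them.
\end{lemma}

\begin{proof}
Fix an ordering of $\cG$. Given $\Pi\in\cS$, start with $\cF=\cF_0$ and repeat the following step until $\cF$ is final. Take the first $E\in\cF$ among those meeting the largest number of members of $\cF$. If $E\notin\Pi$, delete $E$. If $E\in\Pi$, mark $E$ and delete all the other members that meet it.

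Every step deletes a member and preserves $\Pi\subseteq\cF$. Before each step $\cF\setminus\Pi$ is non-empty, and a marking step multiplies its size by at most $1-\beta$. So at most $m^2/\beta+1\le 2m^2/\beta$ subspaces are marked. The whole run can be reconstructed from the set of marked subspaces, and the bound follows.
\end{proof}

The second tool turns the defect into a saving in the count.

\begin{lemma}\label{lem:matching}
Let $\cF$ and $\Sigma_0$ be families. The number of partial spreads $\Sigma$ of defect $d$ with $\Sigma\setminus\cF=\Sigma_0$ is at most $2^{(4|\cF|+q+1-d)/5}$.
\end{lemma}

\begin{proof}
Take a maximal collection of disjoint pairs of distinct members of $\cF$ that meet, and let $\mu$ be the number of pairs. The other $|\cF|-2\mu$ members form a partial spread $\cR$. There are at most $3^\mu$ possibilities for $\Sigma\setminus\cR$. Fix one that occurs, and let $\cR'$ consist of the members of $\cR$ meeting no member of $\Sigma\setminus\cR$. Then $(\Sigma\setminus\cR)\cup\cR'$ is a partial spread containing $\Sigma$. Therefore
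\[
|\cR'|\le\min\{|\cF|-2\mu,\ q+1-d\}\le\tfrac45(|\cF|-2\mu)+\tfrac15(q+1-d).
\]
There are at most $2^{|\cR'|}$ possibilities for $\Sigma\cap\cR$, and $3<2^{8/5}$.
\end{proof}

\section{Partial spreads of small defect}\label{sec:small}

In this section, we show that a partial spread with nearly $q+1$ members is nearly determined by a few of them. The proof begins with a standard random choice of a hitting set, as used for projective planes in \cite{BST}.

\begin{prop}\label{prop:near}
Let $0\le d\le q/m^5$. There is a list of $2^{O(d/m+m^4\sqrt q)}$ families, each with at most $q+1+d/20$ members, such that every partial spread with $q+1-d$ members is contained in one of them.
\end{prop}

\begin{proof}
Put $L=\sqrt q/200$ and $t=\lceil m^2(q+1)/L\rceil$. Let $\Pi$ be a partial spread with $q+1-d$ members, and choose $t$ of them uniformly and independently. A subspace that meets at least $L$ members of $\Pi$ meets none of the chosen ones with probability at most $e^{-m^2}$. Hence there is $\cT\subseteq\Pi$, with $|\cT|\le t$, such that every such subspace in $\cG$ meets a member of $\cT$. Define
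\[
\cF_0=\cT\cup\{E\in\cG\mid E\text{ meets no member of }\cT\}.
\]
Then $\Pi\subseteq\cF_0$, and every member of $\cF_0$ meets fewer than $L$ members of $\Pi$. There are $2^{O(m^4\sqrt q)}$ possibilities for $\cT$. We fix one, and let $\cS$ be the set of those $\Pi$ to which it has been assigned.

Let $\Pi\in\cS$. We first claim that
\begin{equation}\label{eq:b}
|E\cap E'|\le b:=d+2L\qquad\text{for all distinct }E,E'\in\cF_0.
\end{equation}
Take $x\in E'\setminus E$. At least $q-b$ members of $\Pi$ meet neither $E$ nor $E'$, and each of them contains a point of $x+E$. These points are nonzero, so they are distinct and lie outside $E'$. Since $x+(E\cap E')\subseteq E'\cap(x+E)$, the claim follows.

Let $X$ be the set of points not covered by $\Pi$, so that $|X|=d(q-1)$. If $E\in\cF_0\setminus\Pi$, then at most one member of $\Pi$ shares more than $\sqrt q$ points with $E$, because two subspaces of $E$ of that size intersect non-trivially. So $\Pi$ covers at most $b+L\sqrt q\le q/100$ points of $E$, that is,
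\begin{equation}\label{eq:holes}
|E\cap X|\ge0.99\,q.
\end{equation}
If $d=0$, this gives $\cF_0=\Pi$, and we are done. Assume that $d\ge1$.

Declare a family final if it has at most $q+1+d/20$ members. Let $\Pi\subseteq\cF\subseteq\cF_0$, where $\cF$ is not final. Then $g=|\cF\setminus\Pi|>1.05\,d$. Denote by $w(x)$ the number of members of $\cF\setminus\Pi$ containing $x$. By Eq.~\eqref{eq:holes} and the Cauchy-Schwarz inequality,
\[
\sum_{x\in X}w(x)(w(x)-1)\ge0.99\,gq\Big(\frac{0.99\,g}{d}-1\Big)\ge\frac{g^2q}{30d}.
\]
By Eq.~\eqref{eq:b}, an ordered pair of distinct members contributes at most $b$ to this sum. Hence some member meets at least $gq/(30db)$ others. Lemma~\ref{lem:KW} now applies with $\beta=\min\{1/2,\ q/(30db)\}$. As $b/q=O(m^{-5})$, it gives a list of $2^{O(m^4+d/m)}$ final families for each $\cT$.
\end{proof}

\begin{cor}\label{cor:small}
For $0\le d\le q/m^5$, there are at most $2^{q-d/10+O(m^4\sqrt q)}$ partial spreads of defect $d$.
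\end{cor}

\begin{proof}
Each of them lies in a family from the list in Proposition~\ref{prop:near}. By Lemma~\ref{lem:matching} with $\Sigma_0=\varnothing$, one such family contains at most $2^{q+1-4d/25}$ of them.
\end{proof}

\section{Families of subspaces with few intersections}\label{sec:sparse}

The argument above depends on Eq.~\eqref{eq:b}, which is too weak when $d$ is comparable to $q$. In that range, Lemma~\ref{lem:KW} will place each partial spread in a family of the following kind.

\begin{defi}
A non-empty family $\cF$ is \emph{sparse} if each of its members meets at most $m^{10}|\cF|/q$ members of $\cF$.
\end{defi}

In this section, we bound the size of a sparse family, show that a cluster with many members occupies many points, and decompose sparse families into clusters.

\subsection{The size of a sparse family}

\begin{prop}\label{prop:sparse}
Every sparse family has at most $2^{O(\log^2m)}q$ members.
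\end{prop}

\begin{proof}
Let $\cF$ be sparse. Put $K=m^{10}$, $T=|\cF|/q$ and $J=\lceil\log(10^4K)\rceil$, so that $2J<m$. Call two members \emph{near} if their distance is at most $J$. A point $x$ of $E\in\cF$ is \emph{popular in $E$} if $x\neq0$ and $x$ lies in at least $T/100$ members near $E$.

There are $Tq^2$ pairs $(E,x)$ with $x\in E\in\cF$. We bound the number of those in which $x$ is not popular in $E$. There are $Tq$ pairs with $x=0$, and at most $Tq^2/50$ pairs in which $x$ lies in fewer than $T/50$ members. In any other such pair, $x$ lies in at least $T/100$ members that meet $E$ but are not near $E$. For a given $E$, the number of these points is at most
\[
\frac{KT\cdot2^{-J}q}{T/100}\le\frac q{100}.
\]
In total there are at most $Tq^2/25$ such pairs. So all but at most $4|\cF|/25$ members have at least $3q/4$ popular points. The same is true of the sparse family $\cF^\perp$. Call $E$ \emph{regular} if both $E$ and $E^\perp$ have at least $3q/4$ popular points, with respect to $\cF$ and $\cF^\perp$ respectively. At least half of the members are regular, and each of these is near at least $T/100$ members. Hence some $E_0\in\cF$ is near at least $T/200$ regular members.

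We now bound the number of regular members $E$ near $E_0$ from above. Let $Y$ be the set of points that lie in at least $T/100$ of the members meeting $E_0$. Then $|Y|\le100Kq$. Since $2J<m$, every member near $E$ meets $E_0$. So the popular points of $E$ belong to $Y$, and $|E\cap Y|\ge3q/4$.

Call a coset of $E_0$ \emph{rich} if it contains at least $2^{-J-2}q$ points of $Y$. There are at most $R=400\cdot2^JK$ rich cosets. The points of $E$ are evenly distributed over at most $2^J$ cosets of $E_0$, and those cosets that are not rich contain fewer than $q/4$ points of $Y$ altogether. Thus more than half of the elements of the vector space $(E+E_0)/E_0$ are rich, and so the rich elements span it. This leaves at most $R^J$ possibilities for $E+E_0$.

The same argument in $\cF^\perp$ leaves at most $R^J$ possibilities for $E^\perp+E_0^\perp$, and hence for $E\cap E_0$. Given both spaces, $E$ corresponds to a subspace of dimension $j\le J$ in the $2j$-dimensional space $(E+E_0)/(E\cap E_0)$. Therefore
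\[
T/200\le R^{2J}\,2^{2J^2}=2^{O(\log^2m)}.\qedhere
\]
\end{proof}

\subsection{The volume of a cluster}

The \emph{volume} of a family $\cC$ is $v(\cC)=|\bigcup\cC|/q$. The whole space has volume $q$. A member of a spread has volume $1$ and offers two choices, since we may take it or leave it. To prove a bound close to $2^q$, we would like every cluster to offer at most one bit of choice per unit of volume. This is false in general.

\begin{ex}\label{ex:pair}
Two subspaces at distance $1$ have volume $3/2$ together. A partial spread may use either of them or neither, and $3>2^{3/2}$. If the space could be packed with about $2q/3$ such pairs, we would obtain about $3^{2q/3}>2^{1.05q}$ partial spreads.
\end{ex}

What prevents such a packing is that the other clusters must cross every coset of a given subspace. This leads to the following notion.

\begin{defi}
Let $c\le1$. A family $\cC$ is \emph{$c$-free} if, for every $E\in\cC$ and $x\notin E$, at least $cq$ points of $x+E$ lie outside $\bigcup\cC$.
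\end{defi}

Notice that subfamilies of a $c$-free family are $c$-free.

\begin{lemma}\label{lem:volume}
Let $\cC$ be a family with $k\ge1$ members.
\begin{enumerate}[a)]
\item If $1/2<c\le1$ and $\cC$ is $c$-free, then
\[
v(\cC)\ge1+\frac{9c}{8}\log\Big(1+\frac{k-1}{2c}\Big).
\]
\item If $0<c\le1/2$ and both $\cC$ and $\cC^\perp$ are $c$-free, then
\[
v(\cC)+v(\cC^\perp)\ge2+\big(c+\tfrac12\big)(1.05\log k-0.05).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $k$, the case $k=1$ being trivial. We first describe a step common to them. Among the points that do not lie in all members of $\cC$, choose a point $x$ lying in the largest number $s$ of members. Let $\cC'$ consist of these $s$ members, and put $U=\bigcup\cC'$ and $r=k-s$. Then $r,s\ge1$ and $x+U=U$. For each of the $r$ members $E$ not containing $x$, we get
\begin{equation}\label{eq:newpart}
|E\setminus U|=|(x+E)\setminus U|\ge cq.
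\end{equation}
By the choice of $x$, a point outside $U$ lies in at most $s$ members. Hence
\begin{equation}\label{eq:gain}
v(\cC)-v(\cC')\ge c\max\{1,r/s\}.
\end{equation}
We will also use that $\log(1+y)/y$ is decreasing for $y>0$.

a) Let $E,E'\in\cC$ be distinct and let $z\in E'\setminus E$. The coset $z+E$ contains $|E\cap E'|$ points of $E'$. So $|E\cap E'|\le(1-c)q<q/2$, which forces $|E\cap E'|\le q/4$. If $k=2$, then $v(\cC)\ge7/4$. This suffices, since $c\log(1+\frac1{2c})\le\log\frac32<\frac23$.

Let $k\ge3$. We claim that
\begin{equation}\label{eq:stepa}
v(\cC)-v(\cC')\ge\frac{9c}8\log\Big(1+\frac rs\Big).
\end{equation}
If $r=1$, then $s\ge2$, and the claim follows from Eq.~\eqref{eq:gain}. If $r\ge2$, then Eq.~\eqref{eq:newpart}, applied to two members, gives $v(\cC)-v(\cC')\ge2c-\frac14\ge\frac{3c}2$. So the left side of Eq.~\eqref{eq:stepa} is at least $c\max\{3/2,r/s\}$, and the claim follows from $\frac98\log\frac52<\frac32$. Finally, $1+r/s=k/s\ge(2c-1+k)/(2c-1+s)$. Thus Eq.~\eqref{eq:stepa} and the induction hypothesis for $\cC'$ give the result.

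b) If $k=2$, then $v(\cC)+v(\cC^\perp)\ge3$, which suffices. Let $k\ge3$. Exchanging $\cC$ and $\cC^\perp$ if necessary, we may assume that the number $s$ for $\cC$ is at least the corresponding number for $\cC^\perp$.

All members of $(\cC')^\perp$ lie in the hyperplane $x^\perp$. For each of the other $r$ members $E$, the set $E^\perp\setminus x^\perp$ is an affine subspace with $q/2$ points. It spans $E^\perp$, so these affine subspaces are distinct, and any two of them cover at least $3q/4$ points. A point outside $x^\perp$ lies in at most $s$ of them. Hence $v(\cC^\perp)-v((\cC')^\perp)$ is at least $\frac12\max\{1,r/s\}$, and it is at least $\frac34$ if $r\ge2$.

Add this to Eq.~\eqref{eq:gain}, and note that $c+\frac34\ge\frac54(c+\frac12)$. In passing from $\cC'$ to $\cC$, the sum of the two volumes grows by at least
\[
c+\tfrac12\quad\text{if }r=1,\qquad\big(c+\tfrac12\big)\max\{5/4,\ r/s\}\quad\text{if }r\ge2.
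\]
In the first case $s\ge2$. Since $1.05\log\frac32<1$ and $1.05\log\frac94<\frac54$, the growth is at least $1.05(c+\frac12)\log(k/s)$ in both cases. This completes the induction.
\end{proof}

\subsection{Decomposing a sparse family into clusters}

From now on, $\eta=m^{-6}$. The clusters below are obtained by the usual ball-growing procedure, see \cite{Awerbuch}.

\begin{prop}\label{prop:decomp}
Every sparse family $\cF$ has a partition $\cF=\cE\cup\cK_1\cup\dots\cup\cK_N$, with non-empty subfamilies $\cC_i\subseteq\cK_i$, such that the following hold for $c=N/q-\eta$:
\begin{enumerate}[i)]
\item $|\cE|\le\eta q$;
\item any two members of $\cK_i$ meet, and $|\cK_i|\le1.001\,|\cC_i|$;
\item $\sum_i(v(\cC_i)-1)\le(1-c)q$ and $\sum_i(v(\cC_i^\perp)-1)\le(1-c)q$; in particular, $c\le1$;
\item all the families $\cC_i$ and $\cC_i^\perp$ are $c$-free.
\end{enumerate}
\end{prop}

\begin{proof}
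By Proposition~\ref{prop:sparse}, there is a power of two $\Delta$, with $m^{10}\le\Delta\le2^{O(\log^2m)}$, such that $|\cF|\le\Delta q$ and each member meets at most $\Delta$ members. In particular, a nonzero point lies in at most $\Delta$ members. Put $J=10\log\Delta$.

As long as some members remain, pick one of them, $F_i$, and let $B_j$ be the set of remaining members at distance at most $jJ$ from $F_i$. We have $|B_j|\le\Delta$ whenever $jJ<m$. As $\log^2\Delta=o(m)$, there is $j=O(\log\Delta)$ with $|B_{j+1}|\le1.001|B_j|$. Put $\cC_i=B_j$ and $\cK_i=B_{j+1}$, and remove $\cK_i$. Its diameter is $O(\log^2\Delta)<m$, which gives ii). Members of different $\cC_i$ are at distance more than $J$, so they share at most $\Delta^{-10}q$ points.

Let $Z$ be the set of nonzero points lying in at least two of the sets $\bigcup\cC_i$. Then $|Z|\le|\cF|\cdot\Delta\cdot\Delta^{-10}q\le\Delta^{-8}q^2$. Counting the zero vector separately, we obtain
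\begin{equation}\label{eq:totalvolume}
\sum_iv(\cC_i)\le\frac{|\cF|+q^2+\Delta|Z|}{q}\le(1+\eta)q.
\end{equation}

Let $\cB$ be the set of $E\in\cF$ having a coset $A_E$ with $|A_E\cap Z|>\Delta^{-2}q$. Since $|A_E\cap A_F|=1$ unless $E$ meets $F$, the Cauchy-Schwarz inequality gives
\[
\big(|\cB|\Delta^{-2}q\big)^2\le\Big(\sum_{E\in\cB}|A_E\cap Z|\Big)^2\le|Z|\sum_{E,F\in\cB}|A_E\cap A_F|\le\Delta^{-8}q^2\cdot2\Delta q\,|\cB|.
\]
Thus $|\cB|\le2\Delta^{-3}q$. The same estimates apply to the families $\cC_i^\perp$. They give the analogue of Eq.~\eqref{eq:totalvolume}, and a second exceptional set $\cB'\subseteq\cF$ with at most $2\Delta^{-3}q$ members.

Let $\cE$ be the union of those $\cK_i$ that contain a member of $\cB\cup\cB'$, and renumber the others from $1$ to $N$. Since $|\cK_i|\le\Delta$, we have $|\cE|\le4\Delta^{-2}q\le\eta q$, which is i). Subtracting $N=(c+\eta)q$ in Eq.~\eqref{eq:totalvolume} gives iii).

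To prove iv), let $E\in\cC_i$ and $x\notin E$. All but at most $\Delta^2$ of the centres $F_1,\dots,F_N$ meet no member of $\cC_i$. Each of these contains a point of $x+E$, which is nonzero and therefore outside $\bigcup\cC_i$. As $E\notin\cB$, this point belongs to $Z$ for at most $\Delta\cdot\Delta^{-2}q$ centres. The remaining centres give distinct points, and their number is at least $N-\Delta^2-q/\Delta\ge cq$. The proof for $\cC_i^\perp$ is the same.
\end{proof}

\section{The cardinality of $\PS^\#$ and its relation to $\cM^\#$}\label{sec:count}

In this section, we first combine the preceding results into a bound valid for every defect. We then count the partial spread functions and compare the two primary classes.

\subsection{Almost all large partial spreads can be nearly completed}

\begin{theo}\label{th:stability}
For every $d\ge0$, the number of partial spreads of $\F_2^{2m}$ with at least $q/2$ members and defect $d$ is at most
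\[
2^{\,q-d/2000+O(m^4\sqrt q)}.
\]
\end{theo}

\begin{proof}
By Corollary~\ref{cor:small}, we may assume that $q/m^5<d\le q$, so that $\eta q\le d/m$.

If a family $\cF$ with $|\cF|\ge q/2$ is not sparse, then some member meets at least $m^{10}|\cF|/(2q)$ others. Apply Lemma~\ref{lem:KW} with $\cF_0=\cG$ and $\beta=m^{10}/(2q)$, the final families being the sparse ones. We obtain a list of $2^{O(\eta q)}$ sparse families such that every partial spread with at least $q/2$ members lies in one of them. Fix $\cF$ in this list, and let $A$ be the number of partial spreads $\Sigma\subseteq\cF$ with $|\Sigma|\ge q/2$ and defect $d$. It is enough to show that
\begin{equation}\label{eq:goal}
\log A\le q-d/1005+O(\eta q).
\end{equation}

Assume that $A>0$ and take the decomposition in Proposition~\ref{prop:decomp}. Put $k_i=|\cC_i|$ and $k_i'=|\cK_i|$. Then $k_i'\le1.001k_i$, and $k_i'=k_i$ if $k_i<1000$. A partial spread $\Sigma$ contains at most one member of each $\cK_i$. If $|\Sigma|\ge q/2$, then it uses at least $(\frac12-\eta)q$ of the $N=(c+\eta)q$ clusters. In particular, $\frac12-2\eta\le c\le1$. Let $\varepsilon=10^{-4}$.

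\medskip\noindent
\emph{Case 1: $c\le\frac12+\varepsilon$.} The families $\cC_i$ and $\cC_i^\perp$ are $0.499$-free. Lemma~\ref{lem:volume}~b) and property iii) give
\[
0.999\sum_i(1.05\log k_i-0.05)\le2(1-c)q\le1.001\,q.
\]
Since $N\le0.501q$ and $\log k_i'\le1.001\log k_i$, it follows that $\sum_i\log k_i'\le0.98\,q$. At most $2\varepsilon q$ clusters are unused by $\Sigma$, and they can be selected in at most $2^{H(2\varepsilon)q}\le2^{0.003q}$ ways. Hence $\log A\le\eta q+0.983\,q\le0.99\,q$, which implies Eq.~\eqref{eq:goal}.

\medskip\noindent
\emph{Case 2: $c>\frac12+\varepsilon$.} Put
\[
\ell(k)=\log\Big(1+\frac{k-1}{2c}\Big),\qquad s=\frac{1-c}{c}\in[0,1].
\]
We have $\ell(k_i')\le1.001\,\ell(k_i)$. Indeed, if $k_i'\neq k_i$, then $\ell(k_i)\ge\log500$ and $\ell(k_i')-\ell(k_i)\le\log1.001$. So Lemma~\ref{lem:volume}~a) and property iii) give
\begin{equation}\label{eq:ell}
\sum_i\ell(k_i')\le1.001\cdot\frac{8}{9c}(1-c)q\le0.89\,sq.
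\end{equation}
We derive two bounds on $A$ from Eq.~\eqref{eq:ell}.

For the first, let $\lambda=1/(2c-1)$, so that $1\le\lambda\le1/(2\varepsilon)$. Giving weight $\lambda$ to each used cluster, we get
\[
A\le2^{\eta q}\,\lambda^{-(1/2-\eta)q}\prod_{i=1}^N(1+\lambda k_i').
\]
Here $\log(1+\lambda k)=\log(1+\lambda)+\ell(k)$ and $c\log(1+\lambda)-\frac12\log\lambda=cH(\frac1{2c})$. Therefore
\[
\log A\le\Big(cH\big(\tfrac1{2c}\big)+0.89\,s\Big)q+O(\eta q).
\]
Now $c=1/(1+s)$, and the Taylor series of the entropy gives
\[
H\big(\tfrac1{2c}\big)=H\big(\tfrac{1+s}2\big)=1-\frac1{\ln2}\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)}\le1-0.72s^2-0.12s^4.
\]
Since $0.17s-0.12s^3\le0.08$ on $[0,1]$, we obtain
\[
cH\big(\tfrac1{2c}\big)+0.89s\le\frac{1+0.89s+0.17s^2-0.12s^4}{1+s}\le\frac{1+0.97s}{1+s}=1-0.03(1-c).
\]
Thus
\begin{equation}\label{eq:first}
\log A\le q-0.03(1-c)q+O(\eta q).
\end{equation}

For the second bound, let $\cF_1$ be the union of the one-element clusters $\cK_i$, so that $|\cF_1|\le(1+\eta)q$. For $k\ge2$ we have $\log(1+k)\le3\log\frac{1+k}2\le3\ell(k)$. By Eq.~\eqref{eq:ell} and $s\le2(1-c)$, there are at most $2^{\eta q+6(1-c)q}$ possibilities for $\Sigma\setminus\cF_1$. Applying Lemma~\ref{lem:matching} to $\cF_1$ and each of them, we get
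\begin{equation}\label{eq:second}
\log A\le q-d/5+6(1-c)q+O(\eta q).
\end{equation}
Adding $200$ times Eq.~\eqref{eq:first} to Eq.~\eqref{eq:second} and dividing by $201$ gives Eq.~\eqref{eq:goal}.
\end{proof}

\subsection{Counting the functions in $\PS^\#$}

We can now prove the main result. Its lower bound uses the classical replacement of reguli due to Andr\'e \cite{Andre}.

\begin{theo}\label{th:main}
For the partial spread class in $n=2m$ variables,
\[
2^m-O(m)\le\log|\PS|\le\log|\PS^\#|\le2^m+O\big(m^4\,2^{m/2}\big).
\]
If $m$ is even, then moreover $\log|\PS|\ge2^m+2^{m/2}-O(m)$.
\end{theo}

\begin{proof}
The upper bound follows by summing the estimate in Theorem~\ref{th:stability} over $d$, since completion adds only $O(m^2)$ to the logarithm. The subsets of one spread give $\binom{q+1}{q/2}=2^{q-O(m)}$ distinct functions in $\PS$.

Let $m$ be even, put $r=\sqrt q$, and identify $\F_2^n$ with $\F_q\times\F_q$. For $\gamma\in\F_r^*$, let $\cR_\gamma$ consist of the graphs of the maps $x\mapsto ax$, and let $\cR_\gamma'$ consist of the graphs of the maps $x\mapsto ax^r$, where $a^{r+1}=\gamma$. Both are partial spreads with $r+1$ members, and both cover the same set of nonzero points,
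\[
X_\gamma=\{(x,y)\mid x\ne0,\ y^{r+1}=\gamma x^{r+1}\}.
\]
The sets $X_\gamma$ are disjoint. Every member of $\cR_\gamma$ meets every member of $\cR'_\gamma$: if $a^{r+1}=b^{r+1}$, then $a/b$ is an $(r-1)$-th power, so $ax=bx^r$ has a nonzero solution.

For each $\gamma$, select one of $\cR_\gamma,\cR_\gamma'$ and a non-empty proper subfamily of it, in such a way that $q/2$ subspaces are taken in total. They form a partial spread $\Sigma$. The union of a proper subfamily of one of $\cR_\gamma,\cR'_\gamma$ contains no member of the other. Hence $f_\Sigma$ determines all the selections, and
\[
|\PS|\ge2^{r-1}\left(\binom{q-1}{q/2}-2(r-1)\,2^{q-1-(r+1)}\right)=2^{q+r-O(m)}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:typical}
There is a constant $C$ such that all but a proportion $2^{-\sqrt q}$ of the functions in $\PS$ have the form $f_\Sigma$, where $\Sigma$ is contained in a partial spread with at least $q-Cm^4\sqrt q$ members.
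\end{cor}

\begin{proof}
Sum the estimate in Theorem~\ref{th:stability} over $d>Cm^4\sqrt q$, and divide by $|\PS|\ge2^{q-O(m)}$.
\end{proof}

\subsection{Bent functions outside the primary classes}

We need two known counts. Haugland \cite{Haugland} proved that there are at least $2^{2mq-O(q)}$ bent functions in $2m$ variables. By \cite{PTT}, the space $\F_2^{m+1}$ has $2^{mq+O(q)}$ partitions into $2$-dimensional affine subspaces. By the characterization in \cite{AlmostMM}, each ordering of such a partition gives $8^{q/2}$ almost Maiorana-McFarland bent functions, and every such function arises exactly once. So their number is $2^{3mq/2+O(q)}$.

\begin{cor}\label{cor:primary}
The union $\cM^\#\cup\PS^\#$ contains at most a proportion $2^{-mq+O(q)}$ of all bent functions, and at most a proportion $2^{-mq/2+O(q)}$ of the almost Maiorana-McFarland bent functions. Moreover, $|\PS^\#|/|\cM^\#|=2^{-mq+O(q)}$.
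\end{cor}

\begin{proof}
Since $|\cM|=q!\,2^q$, we have $|\cM^\#|=2^{mq+O(q)}$. By Theorem~\ref{th:main}, $|\PS^\#|=2^{O(q)}$. It remains to compare these numbers with the two counts above.
\end{proof}

In particular, almost no function in $\cM^\#$ belongs to $\PS^\#$. The reverse statement does not follow from the cardinalities, but it holds in a strong form. Bent functions with linearity index one are called \emph{$\ell$-optimal}, see \cite{Survey}.

\begin{theo}\label{th:index}
All but a proportion $2^{-\Omega(q/m^5)}$ of the functions in $\PS$, and likewise in $\PS^\#$, are $\ell$-optimal. These functions lie outside $\GMM_{m+k}^\#$ for every $0\le k\le m-2$, and in particular outside $\cM^\#$.
\end{theo}

\begin{proof}
The linearity index is invariant under extended affine equivalence, so it suffices to treat $\PS$. By Theorem~\ref{th:stability}, at most $2^{q-\Omega(q/m^5)}$ functions in $\PS$ come from partial spreads of defect greater than $q/m^5$. Every other function is $f_\Sigma$, where $\Sigma\subseteq\Pi$ for a partial spread $\Pi$ with $q+1-d$ members and $d\le q/m^5$. By Proposition~\ref{prop:near}, $\Pi$ is obtained from one of $2^{o(q)}$ families of size at most $2q$ by deleting at most $1.05d$ members. Hence there are $2^{o(q)}$ possibilities for $\Pi$.

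Fix $\Pi$ and a $2$-dimensional subspace $W=\langle a,b\rangle$. The condition $D_aD_bf_\Sigma=0$ is a homogeneous linear system over $\F_2$ in the $|\Pi|$ indicators of membership in $\Sigma$, with one equation for each coset of $W$. The equation of a coset other than $W$ involves at most four unknowns. All but at most three members $F\in\Pi$ satisfy $F\cap W=\{0\}$, and the unknown of such a member occurs in the equation of $x+W$ for any nonzero $x\in F$. A basis chosen among the equations of the cosets other than $W$ must involve all these unknowns, so the rank is at least $(|\Pi|-3)/4$. Thus there are at most $2^{3q/4+2}$ solutions.

Summing over $\Pi$ and $W$ gives at most $2^{3q/4+o(q)}$ further functions with linearity index at least two. The result follows from $|\PS|\ge2^{q-O(m)}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that $\log|\PS^\#|=2^{n/2}+O(n^42^{n/4})$, so that all partial spreads together yield the same leading term as the Desarguesian spread alone. The two primary classes are almost disjoint, and their union contains a vanishing proportion of the bent functions. The order of growth of the total number of bent functions remains open, as do the following finer questions.

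\begin{op}
For even $m$, the quantity $(\log|\PS|-2^m)/2^{m/2}$ lies between $1-o(1)$ and $O(m^4)$. Is it bounded? What is the order of $\log|\PS|-2^m$ when $m$ is prime?
\end{op}

\begin{op}
Can Corollary~\ref{cor:typical} be strengthened to the statement that almost every partial spread with $2^{m-1}$ members is contained in a spread?
\end{op}

\end{document}
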